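# Nielsen realization on all rational 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee classified the irreducible involutions in the mapping class group of $\mathbb{CP}^2\# n\overline{\mathbb{CP}}^2$ for $n\le 8$, and realized every involution in that range smoothly. We extend both results to every $n$ and every prime order, for classes that contain a diffeomorphism. We then determine all finite groups for which Nielsen realization holds on every rational 4-manifold. They are the cyclic groups whose order is $1$, a prime, or a product of two primes that are both at least $7$.

## 1. Introduction

A *rational manifold* is $M_n=\mathbb{CP}^2\# n\overline{\mathbb{CP}}^2$ with $n\ge0$, or $M_*=S^2\times S^2$. Let $L(M)=H_2(M;\mathbb Z)\cong H^2(M;\mathbb Z)$ be its intersection lattice. By theorems of Freedman and Quinn, $\operatorname{Mod}(M)=\pi_0\operatorname{Homeo}^+(M)$ is the isometry group of $L(M)$.

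Let $\Gamma(M)\le\operatorname{Mod}(M)$ be the image of $\operatorname{Diff}^+(M)$. It is the whole group for $M_*$ and for $n\le9$ [W], and has infinite index for $n\ge10$ [FM]. A finite subgroup of $\operatorname{Mod}(M)$ is *realizable* if it lifts isomorphically to $\operatorname{Diff}^+(M)$. Only subgroups of $\Gamma(M)$ can be realizable.

Following Lee, call $g$ *irreducible* if it preserves no orthogonal decomposition $L(M)\cong L(N)\oplus\langle-1\rangle^k$ with $N$ rational and $k\ge1$. Two pairs $(M,g)$ and $(M',g')$ are *equivalent* if an orientation-preserving diffeomorphism carries $g$ to $g'$. Call $g$ *split* if $(M,g)$ is equivalent to $(N\#k\overline{\mathbb{CP}}^2,\,h\oplus s)$, where $N$ is rational, $k\geq1$, $h\in\Gamma(N)$, and $s$ is a signed permutation.

### Previous results

- For $n\le8$, Lee [L1, Theorem 1.2, Corollary 1.5] showed that the irreducible involutions on $M_n$, $n\geq 1$, are the de Jonquières, Geiser and Bertini classes, up to sign. She also showed that every involution is realizable.
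- For $n\le8$, Lee, Lewis and Raman [LLR, Theorem 1.5, Corollary 1.6] classified the irreducible classes of odd prime order and realized all classes of odd prime order.
- Non-realizable examples are known among noncyclic groups on $M_2$ and $M_3$ [L2], and among cyclic groups for $n\le 8$ [LLR]. Baraglia [Ba] gives a non-realizable $(\mathbb Z/2)^4$ for $n\ge4$.
- The definite manifolds $\#n\mathbb{CP}^2$ are studied in [E2], [HT] and [P].

### New results

**Theorem A.** Let $n\ge1$ be arbitrary, and let $g\in\Gamma(M_n)$ have prime order $p$. The following are equivalent:

1. $g$ is irreducible;
2. $g$ is not split;
3. $g$ is equivalent to a class in the following table.

| $p$ | $n$ | class |
|---|---|---|
| 2 | odd, $\ge5$ | $\pm j_n$, where $j_n$ is the de Jonquières class |
| 2 | 7 | $\pm$ Geiser |
| 2 | 8 | $\pm$ Bertini |
| 3 | 6 | $w\mapsto\zeta_3w$ on $\{w^3=x^3+y^3+z^3\}\subset\mathbb P^3$ |
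| 3 | 8 | $z\mapsto\zeta_3z$ on $\{w^2=z^3+x^6+y^6\}\subset\mathbb P(1,1,2,3)$ |
| 5 | 4 | an automorphism of order 5 of the quintic del Pezzo surface |
| 5 | 8 | $y\mapsto\zeta_5y$ on $\{w^2=z^3+x^6+xy^5\}\subset\mathbb P(1,1,2,3)$ |

Here $\zeta_m=e^{2\pi i/m}$.

**Theorem B.** On every rational manifold $M$, every element of prime order $p$ in $\Gamma(M)$ is represented by a diffeomorphism of order $p$. For odd $p$, this diffeomorphism can be taken to be an automorphism of a rational complex surface.

In particular, an involution in $\operatorname{Mod}(M_n)$ contains a smooth involution as soon as it contains any diffeomorphism. The next theorem determines exactly how far this principle extends.

**Theorem C.** For a finite group $G$, the following are equivalent:

1. for every rational manifold $M$, every subgroup of $\Gamma(M)$ isomorphic to $G$ is realizable;
2. $G$ is cyclic, and its order is $1$, a prime, or $pq$ with $p,q\ge7$ prime (possibly $p=q$).

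Every other finite group has non-realizable embeddings in $\Gamma(M_n)$ for infinitely many $n$.

For example, realization always holds for cyclic groups of orders $49$ and $77$. It fails for orders $25$, $35$, $343$ and $1001$.

Theorems A and B are new for $n\ge9$. They are proved in Sections 2 and 3, together with the positive half of Theorem C. The reduction to parabolic subgroups used there comes from [L1] and [LLR]; we apply it to $\Gamma(M_n)$ in place of $\operatorname{Mod}(M_n)$. Sections 4–7 prove the negative half of Theorem C. As in [L1], all mapping classes are topological.

## 2. Irreducible classes

Let $H,E_1,\dots,E_n$ be the standard basis of $L(M_n)$. Put $F=H-E_1$ and $\kappa=-3H+\sum E_i$. The class $\kappa$ is characteristic.

Complex conjugation shows that $\Gamma=\Gamma^+\times\{\pm1\}$, where $\Gamma^+$ preserves each component of the positive cone. For $n\ge3$, set
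$$\alpha_0=H-E_1-E_2-E_3,\qquad \alpha_i=E_i-E_{i+1}\quad(1\le i<n),\qquad \alpha_n=E_n.$$
For $n=2$, use $\alpha_0=H-E_1-E_2$ instead. Let $s_i$ be the reflection in $\alpha_i$.

We use the following description, which rests on [W] and [FM]. See [LL], and [S, Theorems 4′ and 4‴] for this formulation.

> For every $n\ge2$, the group $\Gamma^+(M_n)$ is generated by $s_0,\dots,s_n$. It is a Coxeter group on these generators.

The Gram matrix of the $\alpha_i$ shows that $L(M_n)\otimes\mathbb R$, with its form negated, is the geometric representation. Write $W_J=\langle s_j:j\in J\rangle$. We need three standard facts [Bo, Chapter V].

- Every finite subgroup is conjugate into a finite $W_J$ (Tits).
- $W_J$ is finite exactly when the span of $\{\alpha_j:j\in J\}$ is definite.
- If $W_J$ is finite, the stabilizer in $W_J$ of a nonzero vector in that span is conjugate to some $W_{J'}$ with $J'\subsetneq J$.

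An element of a finite $W_J$ is *elliptic* if it fixes no nonzero vector in that span. Choosing $J$ minimal shows that every element of finite order in $\Gamma^+$ is conjugate to an elliptic element of some finite $W_J$.

**Lemma 2.1.** Let $n\ge1$, and let $g\in\Gamma^+(M_n)$ have finite order and not be split. Then $n\ge3$, and $g$ is conjugate to an elliptic element of one of the following groups:
$$W(D_{n-1})=\langle s_0,s_2,\dots,s_{n-1}\rangle,\qquad\text{or}\qquad W(E_n)=\langle s_0,s_1,\dots,s_{n-1}\rangle\ \text{ with } n\le8.$$

*Proof.* For $n=1$, every isometry is diagonal, hence split. Let $n\ge2$, and assume that $g$ is elliptic in a finite $W_J$. In each of the following cases, $g$ is split.

- If $0\notin J$, use the decomposition $\langle H\rangle\oplus\langle E_1,\dots,E_n\rangle$.
- If $2\notin J$, use $\langle H-E_1,H-E_2\rangle\oplus\langle H-E_1-E_2,E_3,\dots,E_n\rangle$. This comes from the standard diffeomorphism $M_n\cong M_*\#(n-1)\overline{\mathbb{CP}}^2$.
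- If $k\notin J$ for some $3\le k<n$, use $\langle H,E_1,\dots,E_k\rangle\oplus\langle E_{k+1},\dots,E_n\rangle$. The group $W_J$ acts on the first summand through generators of $\Gamma^+(M_k)$.

Thus $J$ contains $0$, $2$, and all $k$ with $3\le k<n$. The isotropic vector $F$ equals $\alpha_0+\alpha_2+2(\alpha_3+\dots+\alpha_n)$, so finiteness forces $n\ge3$ and $n\notin J$. Finally, $\alpha_0,\dots,\alpha_{n-1}$ span $\kappa^\perp$, which is definite only for $n\le8$. ∎

### Type $D$

The vectors $\epsilon_i=E_i-F/2$, for $2\le i\le n$, satisfy $\epsilon_i\cdot\epsilon_j=-\delta_{ij}$. We have $\alpha_0=-\epsilon_2-\epsilon_3$ and $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $2\le i<n$. So $W(D_{n-1})$ consists of the signed permutations of the $\epsilon_i$ with an even number of sign changes. It fixes $F$ and $\kappa$.

A signed permutation of odd order has a nonzero fixed vector. An elliptic element of prime order is therefore an involution, and negates every $\epsilon_i$. Such an element exists exactly when $n$ is odd. We call it $j_n$; it satisfies
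$$j_n(F)=F,\qquad j_n(E_i)=F-E_i\quad(i\ge2).\tag{1}$$
These equations determine $j_n$, because an isometry fixing $F,E_2,\dots,E_n$ is the identity. The class $j_3=s_0s_2$ is conjugate to $s_0s_1$, so it is split.

### Type $E$

An elliptic element of prime order $p$ has only primitive $p$th roots of unity as eigenvalues on $\kappa^\perp$. Hence $p-1$ divides $n$.

There is no such element in $W(E_3)=S_3\times S_2$ or in $W(E_5)=W(D_5)$. In $W(E_4)=S_5$, these elements are the 5-cycles. Also $-1\notin W(E_6)$, and $7\nmid|W(E_6)|$. This leaves
$$(p,n)=(2,7),\ (2,8),\ (3,6),\ (3,8),\ (5,4),\ (5,8).$$

Each pair gives at most one conjugacy class. Indeed, a root orthogonal to the $\zeta_p$-eigenspace would be orthogonal to all its Galois conjugates, which is impossible. So there is a $\zeta_p$-eigenvector on no reflecting hyperplane. Any two elements with such an eigenvector are conjugate, by Springer's theorem [Sp, Theorem 4.2].

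An automorphism of a del Pezzo surface acts through $W(E_n)$, the stabilizer of $\kappa$ [D, Corollary 8.2.15]. It is elliptic exactly when its invariant lattice has rank one. All six del Pezzo automorphisms in the table are elliptic:

- The quotients by the Geiser, Bertini and two order 3 maps are $\mathbb P^2$, $\mathbb P(1,1,2)$, $\mathbb P^2$ and $\mathbb P(1,1,3)$. Each has $b_2=1$.
- The automorphism group of the quintic del Pezzo surface is $W(E_4)=S_5$ [D, Theorem 8.5.8].
- The fixed set of the last map is the elliptic curve $y=0$ together with the point $[0:1:0:0]$. By the Lefschetz formula, its trace on $\kappa^\perp$ is $-2$. For an element of order 5 in rank 8, this excludes the eigenvalue $1$.

### Proof of Theorem A

Clearly (1) implies (2). Both conditions are unchanged on replacing $g$ by $-g$, and $\pm1$ are split. So the analysis above shows that (2) implies (3).

For the remaining implication, suppose that a class $g\in\Gamma^+$ in the table preserves a sublattice $U\cong\langle-1\rangle^k$ with $k\ge1$.

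In type $E$, the invariant lattice $\mathbb Z\kappa$ is positive definite. So $U$ has no nonzero invariant vector, and is therefore orthogonal to $\kappa$. This is impossible because $\kappa$ is characteristic.

For $g=j_n$, take a standard basis vector $v=aH-\sum b_iE_i$ of $U$, and put $f=v\cdot F=a-b_1$. Either $gv=\pm v$ or $gv\perp v$. We have
$$(v-gv)^2=-\sum_{i=2}^n(2b_i-f)^2.$$
This is at most $-(n-1)\le-4$ when $f$ is odd, and is divisible by 4 when $f$ is even. It is never $-2$, so $gv=\pm v$.

If $gv=-v$, then $v\cdot\kappa=0$, which is again impossible. If $gv=v$, then $b_i=f/2$ for $i\ge2$. Hence $v^2\equiv f+(n-1)f/2\equiv0\pmod2$, a contradiction. ∎

**Corollary 2.2.** Every $g\in\Gamma(M)$ whose order is finite and prime to 30 is equivalent to $\mathrm{id}_N\oplus s$, where $N$ is $M_0$ or $M_*$ and $s$ is a permutation.

*Proof.* An elliptic element of type $D$ has even order. An elliptic element of type $E$ with order prime to 30 would have order 7, since $|W(E_8)|=2^{14}3^55^27$; we excluded this above. So we can split repeatedly until we reach $M_0$ or $M_*$, whose mapping class groups are 2-groups. Finally, a signed permutation of odd order becomes a permutation after changing signs of basis vectors. ∎

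## 3. Realization

### Models for the involutions

We first realize each involution in the table by a smooth involution that fixes a surface pointwise.

Let $n=2k+1$, and let $f(s,t)$ be a real binary form of degree $2k$ with distinct real roots. Consider the smooth conic bundle $X\to\mathbb P^1$ defined by
$$x^2+y^2=f(s,t)z^2,\qquad (s,t;x,y,z)\sim(\lambda s,\lambda t;\lambda^k\mu x,\lambda^k\mu y,\mu z),$$
where $(s,t)\ne0$, $(x,y,z)\neq 0$ and $\lambda,\mu\in\mathbb C^*$. It has $2k$ singular fibres, each consisting of the lines $x=\pm iy$.

Contracting one line in each singular fibre gives a Hirzebruch surface $\mathbb F_e$. Changing one choice changes the parity of $e$, so we may take $e$ odd. This identifies $X$ with $M_n$, with fibre class $F$ and contracted classes $E_2,\dots,E_n$.

Both $y\mapsto-y$ and complex conjugation exchange the two lines in every singular fibre. Conjugation also reverses the orientation of complex curves. By (1), these maps represent $j_n$ and $-j_n$. Each fixes a nonempty surface.

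The Geiser and Bertini involutions $\sigma$ fix curves. To realize $-\sigma_*$, we follow [L1] and blow up real points. Complex conjugation $c$ then acts by $-1$ on $L$. It commutes with $\sigma$, since automorphisms of these surfaces act faithfully on $L$ [D, Proposition 8.2.39]. The antiholomorphic involution $c\sigma$ has Lefschetz number $n+1\neq0$, so it fixes a surface.

All classes on $M_0$ and $M_*$, including the identity, are also represented by involutions fixing surfaces. On $M_0$, use a linear involution and conjugation. On $M_*$, send $(x,y)$ to $(-x,y)$, $(y,x)$, $(\bar x,\bar y)$ or $(\bar y,\bar x)$.

### Proof of Theorem B

By repeated splitting and Theorem A, $(M,g)$ is equivalent to $(N\#k\overline{\mathbb{CP}}^2,h\oplus s)$ with $k\ge0$. Here either $(N,h)$ is in the table, or $N$ is $M_0$ or $M_*$.

Suppose $p$ is odd. Represent $h$ by a holomorphic automorphism of order $p$, taking a linear one if $h=1$. It has a fixed point by the holomorphic Lefschetz formula. We may assume that $s$ is a permutation. Blow up a free orbit for each $p$-cycle of $s$, and a fixed point for each 1-cycle. A fixed point is always available, because the exceptional curve over a fixed point contains another. The resulting automorphism represents $h\oplus s$.

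Suppose $p=2$. We use Lee's equivariant connected sums [L1, §4]. Represent $h$ by an involution fixing a surface. After changing signs, $s$ is a sum of transpositions and blocks $(\pm1)$.

For a transposition, attach two copies of $\overline{\mathbb{CP}}^2$ at a free orbit. For a block $(1)$ or $(-1)$, attach one copy carrying a linear involution or conjugation, respectively, at points of the fixed surfaces. This is possible because both tangent actions are $\operatorname{diag}(1,1,-1,-1)$, which commutes with an orientation-reversing isometry. A fixed surface remains after each step. ∎

### Proof of (2)⇒(1) in Theorem C

Only the orders $pq$ with $p,q\ge7$ remain. By Corollary 2.2, a generator is equivalent to $\mathrm{id}_N\oplus s$, where the cycle lengths of $s$ divide $pq$. On $\mathbb C^2\subset N$, use
$$(x,y)\mapsto(\zeta_px,\zeta_qy)\quad\text{if }p\ne q,\qquad (x,y)\mapsto(\zeta_px,\zeta_{p^2}y)\quad\text{if }p=q.$$
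This map extends to $N$. It has a fixed point, and infinitely many orbits of each length greater than 1 dividing $pq$. Blow up one orbit for each cycle of $s$, as above. ∎

**Remark.** Every involution in $\operatorname{Mod}(M_n)$ is realizable if and only if $n\le9$. One direction follows from Theorem B and Wall's theorem. For $n\ge10$, consider the reflection in $v=3H-E_1-\dots-E_{10}$. If it lay in $\Gamma^+$, it would be conjugate to an elliptic element of some $W_J$ with $|J|=1$. Then $v$ would be proportional to a root. But the coefficients of $\alpha_0$ and $\alpha_n$ in $v$ are $3$ and $-1$, whereas the coefficients of a root all have the same sign.

## 4. Tools for the obstructions

For a finite $G$-set $\Omega$, let $\mathbb Z[\Omega]$ be the permutation lattice with form $\langle-1\rangle^{|\Omega|}$. A homomorphism $G\to\Gamma(N)$ and a signed permutation lattice $U$ define an embedding $G\to\Gamma(M)$, where $M$ is a blow-up of $N$ and
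$$L=L(M)=L(N)\oplus U\oplus\mathbb Z[G].$$
The regular summand makes the action faithful, and contributes zero to the trace of each $g\ne1$.

For each group excluded by Theorem C, we choose such a lattice, assume that a smooth action induces it, and derive a contradiction. Adding further copies of $\mathbb Z[G]$ affects none of the arguments. This gives infinitely many values of $n$.

For $g\ne1$, the fixed set $M^g$ consists of points and surfaces. The Lefschetz formula gives $\chi(M^g)=2+\operatorname{tr}(g|L)$. Put $\operatorname{Sign}(g)=\operatorname{tr}(g|H^+)-\operatorname{tr}(g|H^-)$, where $L\otimes\mathbb R=H^+\oplus H^-$ is an invariant splitting into definite subspaces. The $G$-signature theorem [AS] states that
$$\operatorname{Sign}(g)=-\sum_{\text{points}}\cot\frac\alpha2\cot\frac\beta2+\sum_{\text{surfaces }S}(S\cdot S)\csc^2\frac\gamma2,$$
where $\alpha,\beta$ and $\gamma$ are the normal rotation angles.

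**Lemma 4.1.** If some power of $g$ has prime order and permutes a basis of $L$, then $M^g$ is a disjoint union of points and 2-spheres.

*Proof.* Let $P$, of order $p$, be generated by that power. The Lefschetz formula gives $M^P\ne\emptyset$. By [E1, Proposition 2.4], $\dim H_1(M^P;\mathbb F_p)$ is then the number of cyclotomic summands of the $\mathbb Z[P]$-module $L$, which is zero. For odd $p$, fixed surfaces are orientable. So all surfaces in $M^P$ are spheres. Each surface in $M^g$ is a component of $M^P$. ∎

**Lemma 4.2.** Let $K\le G$ have a fixed point, and let $P\trianglelefteq K$ have prime order $p$. Suppose $L=L_0\oplus L_1$ as $K$-modules, where $P$ acts trivially on $L_0$ and $L_1$ is free over $\mathbb Z[P]$. Let $\lambda$ be the one-dimensional $\mathbb F_p[K]$-module $H^2(P;\mathbb Z)$. Then, as $K$-modules,
$$\bigl(H^0(M^P;\mathbb F_p)\otimes\lambda\bigr)\oplus H^2(M^P;\mathbb F_p)\ \cong\ \lambda\oplus L_0/pL_0\oplus\lambda^{-1}.\tag{2}$$

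*Proof.* We compute the integral Borel cohomology group $H^6_P(M)$ in two ways.

The relative groups $H_P^*(M,M^P)$ vanish above degree 4. So Lemma 4.1 and the Künneth formula give
$$H^6_P(M)\cong H_P^6(M^P)=\bigl(H^0(M^P)\otimes\lambda^3\bigr)\oplus\bigl(H^2(M^P)\otimes\lambda^2\bigr).$$

The spectral sequence $H^i(P;H^j(M))\Rightarrow H^{i+j}_P(M)$ is concentrated in even bidegrees, so it collapses. It filters $H^6_P(M)$ with submodule $\lambda^3$, middle factor $L_0\otimes\lambda^2$, and quotient $\lambda$.

Restriction to a $K$-fixed point splits off the submodule. The Gysin map of that point splits off the quotient. Both maps are $K$-equivariant, so $H_P^6(M)$ is the direct sum of the three factors. Now tensor with $\lambda^{-2}$. ∎

When $P$ is central in $K$, the module $\lambda$ is trivial.

We also use two elementary facts. A $p$-group acting smoothly on a compact manifold whose Euler characteristic is prime to $p$ has a fixed point. A subgroup of $SO(4)$ of odd order lies in a maximal torus.

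## 5. Nonabelian groups

**Lemma 5.1.** Condition (1) of Theorem C fails if $G$ has an element $g$ of order 4.

*Proof.* Let $U$ be the signed permutation lattice induced from the character $g\mapsto-1$ of $\langle g\rangle$. On every coordinate line that it preserves, $g$ acts by $-1$. Thus $\operatorname{tr}(g|U)\le-1$. On every coordinate line that it preserves, $g^2$ acts by $+1$. Thus $g^2$ permutes a basis.

Take $L=\mathbb ZH\oplus U^{\oplus4}\oplus\mathbb Z[G]$. Then $\chi(M^g)\le-1$, contradicting Lemma 4.1. ∎

The use of Borel cohomology in the next proof is inspired by McCooey's work on homologically trivial actions [Mc].

**Proposition 5.2.** Condition (1) of Theorem C fails for every nonabelian $G$.

*Proof.* We may assume that $G$ has no element of order 4. Choose $b\ge5$ with $b+2\equiv1\pmod{|G|}$. Take $L=L_0\oplus\mathbb Z[G]$, where $G$ acts trivially on $L_0=L(M_{b-1})$.

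Since $\chi(M)\equiv1\pmod{|G|}$, each Sylow subgroup has a fixed point and embeds in $SO(4)$. Those of odd order are therefore abelian. The Sylow 2-subgroups are abelian because they have exponent at most 2.

Let $K$ be a minimal nonabelian subgroup. Its order is not a prime power. By the Miller–Moreno theorem [MM], $K=V\rtimes\langle y\rangle$, where $V$ is an elementary abelian $p$-group, $y$ has order a power of a prime $q\ne p$, and $y$ acts irreducibly and nontrivially on $V$.

*Step 1. For each $P\le V$ of order $p$, the group $V$ preserves every component of $M^P$, and the orientation of every sphere in $M^P$.*

Apply Lemma 4.2 to $P\le V$. The right side of (2) is a trivial module, so all components are preserved. Orientations are preserved automatically when $p$ is odd.

Suppose $P=\langle a\rangle$ has order 2, and an element of $V$ reverses a sphere $S\subset M^P$. Then $[S]$ has zero component in $L_0$. It is an $a$-invariant vector of $\mathbb Z[G]$, so $[S]=c+ac$ for some $c\in L$. Choose a complex line bundle $\xi$ with $c_1(\xi)=c$, and let $\mathcal O(S)$ be the line bundle dual to $S$.

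The $P$-equivariant bundles $\mathcal O(S)$ and $\xi\otimes a^*\xi$ have the same ordinary Chern class. The kernel of $H^2_P(M)\to H^2(M)$ comes from $H^2(P;\mathbb Z)$. So the ratio of their fibre characters is constant on $M^P$.

However, $a$ acts trivially on all fibres of $\xi\otimes a^*\xi$ over $M^P$. On $\mathcal O(S)$, it acts by $-1$ over $S$ and by $+1$ over $M^P\setminus S$. The latter set is nonempty, since $\chi(M^P)=b+2>2$. This is a contradiction.

*Step 2. The group $K$ has a fixed point, and $|V|=p$.*

At any $V$-fixed point, $V$ lies in a maximal torus of $SO(4)$. For $p=2$, this follows by diagonalizing $V$: if $V$ contains $\operatorname{diag}(1,1,-1,-1)$, then by Step 1 every element acts by a scalar on each of its two eigenplanes. Otherwise $V\le\{\pm1\}$.

So $V$ has rank at most 2, and $V/P$ acts on each sphere of $M^P$ as a cyclic rotation group. Hence $\chi(M^V)=\chi(M^P)=b+2$. This is prime to $q$, so $y$ fixes a point $z\in M^V$.

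If $V$ had rank 2, exactly two of its subgroups of order $p$ would fix a nonzero vector in $T_zM$. By irreducibility, $y$ would exchange them. Then $q=2$, so $y^2=1$. But an involution cannot act irreducibly on $\mathbb F_p^2$.

*Step 3.* Apply (2) to $K$ and $P=V$. The element $y$ acts on $\lambda$ by a scalar $\mu\ne1$. Let $o$ be the number of $\langle y\rangle$-orbits of components of $M^P$.

The $\mu$-eigenspace has dimension at least $o$ on the left of (2), and at most 2 on the right. So $o\le2$. The left side is then generated by at most $2o\le4$ elements over $\mathbb F_p[\langle y\rangle]$. The right side has a trivial summand of dimension $b\ge5$, a contradiction. ∎

## 6. Abelian groups of order divisible by 2, 3 or 5

**Proposition 6.1.** Let $G$ be abelian, let $\ell\in\{2,3,5\}$ divide $|G|$, and suppose $|G|\ne\ell$. Then condition (1) of Theorem C fails.

*Proof.* Let $h\in W(E_8)$ be elliptic of order $\ell$, and choose a surjection $\varphi:G\to\langle h\rangle$. In Cases 1 and 2 we take
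$$L=L(M_8)\oplus\mathbb Z[G]=\mathbb Z\kappa\oplus\kappa^\perp\oplus\mathbb Z[G],$$
with $G$ acting on $L(M_8)$ through $\varphi$.

*Case 1: $G$ is not an elementary abelian $\ell$-group.* The elements outside $\ker\varphi$ generate $G$, so one of them, say $g$, satisfies $g^\ell\ne1$. A power of $g^\ell$ has prime order and permutes a basis. By Lemma 4.1, $M^g$ consists of points and spheres. Also
$$\chi(M^g)=3-\frac8{\ell-1}.$$
For $\ell=2,3$, this is negative, which is impossible.

For $\ell=5$, there is exactly one fixed point, and $\operatorname{Sign}(g)=1-(-2)=3$. If $\omega_1,\omega_2$ are the rotation eigenvalues at that point, then
$$(\omega_1+1)(\omega_2+1)=3(\omega_1-1)(\omega_2-1).$$
Take a valuation $v$ with $v(3)=1$. For a root of unity $\omega\ne-1$, we have $v(1+\omega)\le\frac12$, with equality only when $\omega$ has order 6. So both $\omega_i$ have order 6, and $g^6=1$. But $\varphi(g)$ has order 5.

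*Case 2: $G=(\mathbb Z/\ell)^k$, with $k\ge2$ and $\ell\in\{3,5\}$.* Since $\chi(M)\equiv11\pmod\ell$, the group $G$ has a fixed point. Apply Lemma 4.2 with $P\le\ker\varphi$ and $L_0=L(M_8)$. Choose $y\notin\ker\varphi$.

On the left of (2), $y$ permutes a basis, so its Jordan blocks have size $1$ or $\ell$. On the right, $\kappa^\perp$ is a free $\mathbb Z[\zeta_\ell]$-module, so it contributes blocks of size $\ell-1$. This is a contradiction.

*Case 3: $G=(\mathbb Z/2)^k$, with $k\ge2$.* We use a Klein four-group on $M_2$; compare the examples in [L2]. Take $L=L(M_*)\oplus\mathbb ZE\oplus\mathbb Z[G]$, with $E^2=-1$. Map $G$ onto $\langle\sigma,\rho\rangle$, where $\sigma$ exchanges the two rulings of $M_*$ and $\rho$ negates $E$.

An element $a$ mapping to $\sigma$ permutes a basis, and has $\chi(M^a)=3$ and $\operatorname{Sign}(a)=1$. So $M^a$ is a point together with a sphere $S$ of square 1.

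The group $G$ preserves $[S]$ up to sign. The coordinates of $[S]$ in $\mathbb Z[G]$ therefore agree up to sign, and this component has square divisible by 4. The remaining component is preserved up to sign by $\rho$, so it lies in $L(M_*)$ or in $\mathbb ZE$. Its square is even or congruent to $3$ modulo 4. This contradicts $S\cdot S=1$. ∎

## 7. Abelian groups of order prime to 30

The remaining groups are abelian of order prime to 30. We take $L=\mathbb ZH\oplus\mathbb Z[\Omega]$, with $\Omega$ chosen as follows.

- **Noncyclic case.** Choose $V\cong(\mathbb Z/p)^2$ in $G$. Put $\Omega=G\sqcup\coprod_PG/P$, where $P$ runs over the $p+1$ subgroups of order $p$ in $V$.
- **Cyclic case.** Here $|G|$ has at least three prime factors, counted with multiplicity. Choose subgroups $B<A<G$ with $|B|=p$ and $|A|=pq$, where $p,q$ are prime. Put $\Omega=G\sqcup G/A\sqcup G/B$.

For $g\ne1$, Lemma 4.1 applies, and
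$$\chi(M^g)=3+|\Omega^g|,\qquad\operatorname{Sign}(g)=1-|\Omega^g|.$$
We compare the signature formulas of different subgroups, an approach used for definite manifolds by Edmonds [E2].

### 7.1. The fixed sets

**Lemma 7.1.** For every nontrivial $K\le G$, the $G$-invariant components of $M^K$ are either three points, or a sphere and a point. The other components are isolated points, forming a $G$-set isomorphic to $\Omega^K$.

We call the union of the $G$-invariant components the *core* of $M^K$.

*Proof.* Let $Y_K$ be the $G/K$-set of components of $M^K$, with each sphere counted twice. A group of odd order acts on a sphere through a cyclic rotation group. So $M^K$ consists of points and spheres, and
$$|Y_K^{K'}|=\chi(M^{K'})\qquad(K\le K'\le G).$$

We claim that $\chi(M^{K'})=3+|\Omega^{K'}|$ for every nontrivial $K'$. For cyclic $K'$, this is the Lefschetz formula. Two possibilities remain, both in the noncyclic case.

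If $K'$ contains some $y\notin V$, then $Y_{\langle y\rangle}$ has three elements. The group $G$ acts trivially on it, since $|G|$ is prime to 6. So $\chi(M^{K'})=3$.

If $K'=V$, then $V$ has a fixed point, because $\chi(M)\equiv3\pmod p$. Lemma 4.2 with $L_0=\mathbb ZH\oplus\mathbb Z[G/P]$ gives
$$\mathbb F_p[Y_P]\cong\mathbb F_p^3\oplus\mathbb F_p[G/P]$$
as $V/P$-modules. Counting Jordan blocks of size 1 gives $|Y_P^V|=3$. This proves the claim.

A finite $G/K$-set is determined by the numbers of points fixed by its subgroups. So $Y_K$ is the union of three fixed points and a copy of $\Omega^K$. The orbits in $\Omega^K$ are nontrivial and pairwise non-isomorphic. None comes from spheres, because an orbit of spheres occurs twice in $Y_K$. ∎

Since $G$ is abelian and preserves orientation, points in one $G$-orbit have isomorphic oriented tangent representations.

### 7.2. The signature formula in a group ring

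Identify a cyclic group of odd order $d$ with the group of $d$th roots of unity. Regard elements of $\Lambda=\mathbb Z[x]/(x^d-1)$ as functions on this group; they are determined by their values. For $a\in\mathbb Z/d$, put
$$[a]=x^a-x^{-a},\qquad\{a\}=x^a+x^{-a}.$$
Then $[a][b]=\{a+b\}-\{a-b\}$. At any $d$th root of unity, $\{a\}$ is either 2 or a unit. At a root of prime order, $[a]$ is either zero or a unit multiple of $1-x$.

Say that a fixed point has *weights* $(a,b)$ if $x$ acts on its oriented tangent space as $\operatorname{diag}(x^{2a},x^{2b})$. When the point is isolated in $M^x$, its contribution to $\operatorname{Sign}(x)$ is
$$u(a,b)=\frac{\{a\}\{b\}}{[a][b]}=1+\frac{2\{a-b\}}{[a][b]}=-1+2\theta(a,b),\qquad\text{where }\ \theta(a,b)=\frac{\{a+b\}}{[a][b]}.$$
A fixed sphere with square $e$ and normal weight $w$ contributes $-4e/[w]^2$.

If $c$ is prime to $d$, then $[c]$ divides every $[a]$ in $\Lambda$. This has the following consequence.

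> $(*)$ If $a,b$ are prime to $d$, then $\theta(a,b)$ times a product of at least three square brackets agrees, for $x\ne1$, with an element of $\Lambda$ that vanishes at $1$.

Given three pairs of weights $(a_i,b_i)$, put $u_i=u(a_i,b_i)$, $X_i=\{a_i+b_i\}$ and $Z_i=\{a_i-b_i\}$. Define
$$D=\prod_{i=1}^3[a_i][b_i],\qquad T=D+\sum_{i=1}^3Z_i\prod_{j\ne i}[a_j][b_j].\tag{3}$$
Wherever $D\neq0$, we have $u_1+u_2+u_3-1=2T/D$. Expanding gives
$$T=X_1X_2X_3+2Z_1Z_2Z_3-X_1Z_2Z_3-Z_1X_2Z_3-Z_1Z_2X_3.\tag{4}$$

**Lemma 7.2.** Let $r\ge7$ be an integer.

(a) If $T\in r\Lambda$, then $T=r[a][b]$ for some $a,b\in\mathbb Z/d$.

(b) Let $d$ be prime, let $\zeta$ be a primitive $d$th root of unity, and put $\pi=1-\zeta$. Suppose $D(\zeta)\ne0$ and $(u_1+u_2+u_3)(\zeta)-1=-2r\vartheta$, with $\vartheta\in\pi^{-2}\mathbb Z[\zeta]$. Then $\vartheta=0$.

*Proof.* (a) By (4), the absolute values of the coefficients of $T$ sum to at most 48. For $R=T/r$, they sum to at most 6.

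The element $R$ is invariant under $x\mapsto x^{-1}$ and vanishes at 1, so its constant coefficient is even. Hence $R=\sum_{0\le j<d/2}m_j\{j\}$, with integers $m_j$ satisfying $\sum m_j=0$ and $\sum|m_j|\le3$. It follows that $R=\{i\}-\{j\}$ for some $i,j$, possibly equal. This is $[\frac{i+j}2][\frac{i-j}2]$, where halving is taken modulo $d$.

(b) We have $T(\zeta)=-rD(\zeta)\vartheta\in r\pi^4\mathbb Z[\zeta]$. Evaluation at $\zeta$ maps the ideal $(x-1)\subset\Lambda$ isomorphically onto $\pi\mathbb Z[\zeta]$. So $T\in r\Lambda$.

By (a), $T(\zeta)/r$ is zero or has $\pi$-adic valuation exactly 2. It is divisible by $\pi^4$, so it is zero. ∎

### 7.3. The noncyclic case

Fix $P\le V$ of order $p$, and put $r=[G:P]\ge7$. Outside its core, $M^P$ consists of $r$ points with the same weights $(a,b)$. If the core were three points, the signature formula for a generator of $P$ would give
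$$u_1+u_2+u_3-1=-2r\,\theta(a,b).$$
Since $\theta(a,b)\ne0$, this contradicts Lemma 7.2(b).

So each of the $p+1$ subgroups $P$ fixes a $G$-invariant sphere $S_P$ pointwise.

The noncyclic group $V$ cannot fix a surface pointwise, since it does not embed in $SO(2)$. By Lemma 7.1, $M^V$ is therefore three points. Each $S_P$ contains two of them. At each of these points, only two subgroups of order $p$ fix a nonzero tangent vector. Counting incidences gives $2(p+1)\le6$, which is false.

### 7.4. The cyclic case

Work in the group ring of $A$, so $d=pq$. Put $r=[G:A]\ge7$.

By Lemma 7.1, $M^A$ has one orbit of $r$ points outside its core. For each nontrivial $K\le A$, the set $M^K$ also has an orbit of isolated points of type $G/A$, and this must be the same orbit. Its weights $(a_4,b_4)$ are therefore prime to $d$.

The set $M^B$ has one further orbit, consisting of $qr$ isolated points. Extend the two faithful characters of $B$ at these points to faithful characters of $A$. This gives weights $(a_5,b_5)$ prime to $d$.

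Write $\theta_i=\theta(a_i,b_i)$ for $i=4,5$, and put
$$\nu=1+x^p+\dots+x^{p(q-1)}.$$
The function $\nu$ equals $q$ on $B$ and vanishes elsewhere. Let $C(x)$ be the contribution of the core of $M^x$ to $\operatorname{Sign}(x)$. Since $\operatorname{Sign}(x)=1-r-r\nu$, we obtain
$$C(x)-1=-2r(\theta_4+\nu\theta_5)\qquad(x\ne1).\tag{5}$$
We rule out both possibilities for the core of $M^A$.

**First possibility: a sphere and a point.** These then form the core of $M^x$ for every $x\ne1$ in $A$. So the normal weight $w$ of the sphere and the weights $(a,b)$ of the point are prime to $d$. Let $e$ be the square of the sphere. Equation (5) becomes
$$\{a-b\}[w]^2-2e[a][b]=-r[w]^2[a][b](\theta_4+\nu\theta_5).\tag{6}$$
By $(*)$, the left side lies in $r\Lambda$.

The coefficients of $\{a-b\}[w]^2$ have absolute value at most $4<r$. So this element is supported on the exponents $\pm(a+b)$ and $\pm(a-b)$ occurring in $[a][b]$. It is invariant under $x\mapsto x^{-1}$ and vanishes at 1. It is therefore a rational multiple of $[a][b]$.

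Now (6) gives $\theta_4+\nu\theta_5=k/[w]^2$ for some $k\in\mathbb Q$ and all $x\ne1$. Thus
$$k[a_4][b_4]-\{a_4+b_4\}[w]^2=\nu\,[w]^2[a_4][b_4]\,\theta_5.$$
By $(*)$, this is an identity in $\Lambda\otimes\mathbb Q$, with right side in $\nu\Lambda$.

The right side vanishes at 1 and is nonzero on $B\setminus\{1\}$. It therefore has both a positive and a negative coefficient. It is also unchanged by multiplication by $x^p$. So it has at least $2q\ge14$ nonzero coefficients. The left side has at most $4+6=10$, a contradiction.

**Second possibility: three points.** These points form $M^G$. Let their weights be $(a_i,b_i)$ for $i=1,2,3$. All six weights are nonzero modulo $d$.

We first show that at least two of the six weights are divisible by $p$. At a root of unity of order $p$, each of $\theta_4,\theta_5$ is a unit times $\pi^{-2}$ or $2\pi^{-2}$. Since $q$ does not divide 2, we have $\theta_4+q\theta_5\ne0$ there. By (5) and Lemma 7.2(b), applied to $B$, the core of $M^B$ cannot be three points. It therefore contains a $G$-invariant sphere. This sphere passes through two of the three points, and its tangent weights there are divisible by $p$.

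Next,
$$T=-rD(\theta_4+\nu\theta_5)\qquad(x\ne1).$$
When the core of $M^x$ is three points, this is (5). Otherwise the core contains a sphere through two of them. Then two of the factors $[a_i][b_i]$ vanish, so $T=D=0$ by (3).

By $(*)$, we have $T\in r\Lambda$. Lemma 7.2(a) now gives $a,b\in\mathbb Z/d$ such that
$$[a][b]=-D(\theta_4+\nu\theta_5)\qquad(x\ne1).\tag{7}$$

Evaluate (7) at a primitive $d$th root of unity. There $\nu=0$ and $D\theta_4\ne0$, so $a,b\not\equiv0\pmod d$. Choose a valuation $v$ above $q$, normalized by $v(1-\zeta_q)=1$. For $c\not\equiv0\pmod d$,
$$v([c])=\begin{cases}1&\text{if }p\mid c,\\ \delta&\text{if }p\nmid c,\end{cases}\qquad\text{where}\quad \delta=\begin{cases}1/p&\text{if }p=q,\\0&\text{if }p\ne q.\end{cases}$$
The left side of (7) has valuation at most 2. The right side has valuation at least $(2+4\delta)-2\delta=2+2\delta$. Hence $p\ne q$, and $p$ divides both $a$ and $b$. Consequently $q$ divides neither.

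Finally, evaluate (7) at $\zeta_q$, where again $\nu=0$. The left side has valuation 2. The right side is zero or has valuation 4. This is a contradiction.

Propositions 5.2 and 6.1, together with Sections 7.3 and 7.4, exclude every group not listed in condition (2). This completes the proof of Theorem C. ∎
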